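\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Optimal stability threshold of blowup with log correction for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Nguyen and Wang proved that the solution of $a_t=\Delta a+a^2$ with data $\lambda^{-1}(\bar u+g)$ blows up with the log-corrected profile $\bar u$, provided that $\lambda$ is small and $g$ is even and of size $C_0\lambda$ in a singularly weighted $H^{2n+10}$ norm. We show that a bound in $L^\infty$ suffices, without symmetry, and we find the best constant. Single-point blowup with this profile holds for every $C_0<\sqrt{\pi e/32}$, while for every $C_0>\sqrt{\pi e/32}$ some smooth even perturbation produces two blowup points. The result extends to all powers, and $\bar u$ may be replaced by any bounded function with a unique nondegenerate maximum. For $\bar u$ and a class of nonradial monotone shapes, we also show that the blowup has this form and is stable at every amplitude at which it occurs.
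\end{abstract}

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{nlh}
a_t=\Delta a+|a|^p,\qquad a(\cdot,0)=a_0\in L^\infty(\R^n),
\end{equation}
with $p>1$ and $n\ge1$. Let $T$ be the maximal existence time. If $T<\infty$, a blowup point is a point near which $a$ is unbounded. The general theory can be found in \cite{QS}. Put
\[
\beta=\frac1{p-1},\qquad q=\frac p{p-1},\qquad \kappa=\beta^\beta,\qquad
\bar u(z)=\kappa\Big(1+\frac{|z|^2}{4q}\Big)^{-\beta}.
\]
For $p=2$ the equation is $a_t=\Delta a+a^2$, and $\bar u=(1+|z|^2/8)^{-1}$.

The equation is invariant under $a\mapsto m^\beta a(\sqrt m\,x,mt)$, but its stable singularities depart from this scaling by a logarithm. They were computed in \cite{BK}, identified in the classification results \cite{FL,HV93,Vel}, and constructed in \cite{BrK,MZ}. We call a blowup point $x_0$ \emph{standard} if
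\begin{equation}\label{prof}
\lim_{t\to T}(T-t)^\beta a\big(x_0+\sqrt{(T-t)|\log(T-t)|}\,z,t\big)=\bar u(z)\quad\text{in }C^\infty_{\rm loc}(\R^n)
\end{equation}
and, as $(x,t)\to(x_0,T)$,
\begin{equation}\label{full}
a(x,t)=(\kappa+o(1))\Big(T-t+\frac{|x-x_0|^2}{4q\,|\log(T-t+|x-x_0|^2)|}\Big)^{-\beta}.
\end{equation}
Let $\cS$ be the set of data for which $T<\infty$, there is a standard blowup point $x_0$, and $a$ is bounded outside each neighborhood of $x_0$. For data in $\cS$, \eqref{full} shows that the limit \eqref{prof} is also uniform on $\R^n$.

For $p=2$, Hou, Nguyen and Wang \cite[Theorem 1]{HNW} found constants $C_0,\lambda_0>0$ such that the data $\lambda^{-1}(\bar u+g)$ blow up with profile $\bar u$ whenever $\lambda<\lambda_0$, $g$ is even, and $\|g\|_{\mathcal E_k}\le C_0\lambda$. The norm of $\mathcal E_k$ involves $k=2n+10$ derivatives, and it forces $g$ to decay at infinity and to vanish to fourth order at the origin. We ask how large $g$ and $\lambda$ can really be.

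In place of $\bar u$ we allow any bounded measurable $U$ such that
\begin{equation}\label{shape}
U(x)=\kappa-\tfrac12x^TAx+o(|x|^2)\ \text{ as }x\to0,\qquad
\sup_{|x|\ge r}U<\kappa\ \text{ for all }r>0,
\end{equation}
where $A$ is positive definite. The value $U(0)=\kappa$ is only a normalization.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $p>1$, let $U$ satisfy \eqref{shape}, and let $\mu$ be the smallest eigenvalue of $A$. Set
\[
C_*=\mu\sqrt{\pi e/2}.
\]
For every $C_0>0$ with $C_0\ne C_*$ there is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$.
\begin{enumerate}
\item[(i)] If $C_0<C_*$, then $\lambda^{-\beta}(U+g)\in\cS$ for every $g$ with $\|g\|_{L^\infty}\le C_0\lambda$.
\item[(ii)] If $C_0>C_*$, there is $g\in C_c^\infty(\R^n)$ with $\|g\|_{L^\infty}\le C_0\lambda$ such that the solution with data $\lambda^{-\beta}(U+g)$ has exactly two blowup points. If $U$ is even, $g$ can be taken even.
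\end{enumerate}
For $p=2$ and $U=\bar u$, we have $C_*=\sqrt{\pi e/32}\approx0.517$ in every dimension.
\end{theorem}

Thus the largest $L^\infty$ ball of admissible perturbations has radius $(C_*+o(1))\lambda$. The second theorem gives the whole range of $\lambda$ in which this radius is positive, for a class of shapes containing $\bar u$.

\begin{theorem}\label{thm2}
Let $U\ge0$, $U\not\equiv0$, be continuous, even, nonincreasing in each $|x_i|$, and tend to $0$ at infinity. Assume one of the following:
\begin{enumerate}
\item[(a)] $(n-2)p<n+2$;
\item[(b)] $U\in C^1$, $\nabla U$ is bounded, and $x\cdot\nabla U+2\beta U\ge cU^p$ for some $c>0$.
\end{enumerate}
Then there is $\lambda_*\in(0,\infty]$ such that $\lambda^{-\beta}U$ lies in the $L^\infty$ interior of $\cS$ for all $\lambda<\lambda_*$, and the solution with these data is global for all $\lambda\ge\lambda_*$. The function $U=\bar u$ satisfies (b) with $c=2$, for all $n$ and $p$.
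\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm1}(i) also covers all the perturbations of \cite{HNW}, whatever the constant there; see Section \ref{sec:pf1}. Since our $g$ need not decay, convergence in a weighted Sobolev space on all of $\R^n$ cannot hold in general. Remark \ref{rem:weight} gives weighted convergence of all derivatives near the blowup point. We do not decide the endpoint $C_0=C_*$.
\end{remark}

\begin{remark}
The computations in \cite[Section 4]{HNW} use $\lambda=1$ and data far from $\bar u$, among them $(1+|x|^2/8+x_1^4/100)^{-1}$ in $\R^2$. For $p=2$ and $n\le2$ all positive solutions blow up \cite{QS}, so $\lambda_*=\infty$, and Theorem \ref{thm2} proves the convergence to $\bar u$ observed there. Monotonicity cannot be dropped from Theorem \ref{thm2}, by Theorem \ref{thm1}(ii). Nor can both (a) and (b): for $p=2$ and $7\le n\le15$ there are radially decreasing, exactly self-similar blowup solutions \cite{GV}.
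\end{remark}

\subsection{Literature review and main contributions}
Stability of the profile $\bar u$ was proved by Merle and Zaag \cite{MZ}, and in greater generality in \cite{FMZ,Har}. In one dimension the profile is generic \cite{HV92}. These results do not give the size of the stable neighborhood. Explicit neighborhoods appear in \cite{HNW} and in the work of Dejak, Gang, Sigal and Wang \cite{DGSW}; see also \cite{EGKS}. In our normalization, the hypothesis of \cite{DGSW} contains an $L^\infty$ ball of even perturbations with radius of order $\lambda^2$. Chen, Hou, Nguyen and Wang \cite{CHNW} removed the symmetry assumption of \cite{HNW} and treated all $p>1$, as well as the Ginzburg--Landau equation. Their data, suitably normalized, are close to $\bar u$ in a weighted Sobolev norm of high order. To our knowledge, neither the optimal order nor the optimal constant of the $L^\infty$ radius was known.

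The constant comes from the linear heat equation. We show that the blowup is decided by the maxima of $e^{\lambda\Delta}(U+g)$, and $C_*\lambda$ is the size at which $g$ can first destroy the concavity of this function near the origin. The principle that the heat flow of the data locates the blowup set when diffusion is small goes back to work of Fujishima and Ishige \cite{FI}. Theorem \ref{thm3} below adds the profile and a bound on the number of blowup points. Solutions with several blowup points were first constructed by Merle \cite{Mer}.

For the nonlinear stage we take from \cite{HNW,CHNW} the idea of following the value, position and Hessian of the maximum, so that the remainder vanishes to third order. We replace their energy estimates by a local iteration of improvement-of-flatness type. It uses only comparison and interior regularity, and it can follow several competing maxima at once.

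The profile in Theorem \ref{thm2} is known in one dimension \cite{HV93} and for radially decreasing solutions under standard assumptions; see \cite{Sou} and its references. In the nonradial case the solution might flatten in some directions only, and we exclude this by a logarithmic estimate on half-spaces. In case (b) we also use the Friedman--McLeod method \cite{FM}, applied to the scaling derivative as for star-shaped mean curvature flow \cite{Smo}, and the rigidity argument for self-similar solutions of \cite{CM,CH,WWW}.

\subsection{Notations}
A function is \emph{even} if it is even in each coordinate. We write $B_r(x)$ for open balls, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\rho(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$, and $L^r_\rho=L^r(\rho\,dy)$. Inequalities between symmetric matrices and scalars are meant in the sense of quadratic forms. The notation $X\lesssim Y$ means $X\le CY$. In Sections \ref{sec:step} and \ref{sec:iter}, constants depend only on $n$, $p$ and the number $\Lambda$ fixed in Section \ref{sec:norm}.

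We use the usual local theory \cite{QS}. Solutions are classical for $t>0$, smooth where positive, and depend continuously on the data in $L^\infty$. They satisfy $a\ge\inf a_0$ and the comparison principle.

\section{Rescaling formulation and normalization conditions}
\subsection{The lifetime variable}
Let $V(a)=\beta a^{1-p}$ for $a>0$ and $V(a)=+\infty$ for $a\le0$. This is the blowup time of the ODE $\dot a=|a|^p$ started at $a$, and $V(\kappa)=1$. We work with $v=V(a)$. For any positive function $a=\kappa v^{-\beta}$,
\begin{equation}\label{veq}
a_t-\Delta a-a^p=-a^p\cN(v),\qquad \cN(v):=v_t-\Delta v+q\frac{|\nabla v|^2}{v}+1.
\end{equation}
Hence solutions satisfy $\cN(v)=0$ wherever $v$ is finite. The scaling becomes $v\mapsto m^{-1}v(\sqrt m\,x,mt)$, which preserves $\nabla^2v$.

\begin{lemma}\label{lem:comp}
Let $0\le t'<t''<T$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be open and $\ell>t''$. If $v\ge\ell-t$ on the parabolic boundary of $\Omega\times(t',t'']$, then the same holds inside. In particular $T\ge t'+\inf v(\cdot,t')$.
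\item[(ii)] $v(\cdot,t'')\le V\big(e^{(t''-t')\Delta}a(\cdot,t')\big)-(t''-t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compare $a$ with the solution $\kappa(\ell-t)^{-\beta}$. For (ii), Jensen's inequality shows that $F(t)=[e^{(t''-t)\Delta}a(\cdot,t)](x)$ satisfies $F'\ge|F|^p$.
\end{proof}

\begin{lemma}\label{lem:reg}
Suppose that $v=\ell-t+\delta\psi$, with $\delta>0$, solves $\cN(v)=0$ in $B_{2r}\times(t',t'')$, and that $|\psi|\le M$ and $v\ge\delta/M$ there. Then, for $i\ge0$ and $\tau>0$,
\[
|\nabla^i\psi|+|\partial_t\nabla^i\psi|\le C(n,p,i,M,r,\tau)\quad\text{in }B_r\times(t'+\tau,t'').
\]
\end{lemma}
\begin{proof}
We have $\psi_t=\Delta\psi-qb|\nabla\psi|^2$, where $b=\delta/v\in(0,M]$ and $\nabla b=-b^2\nabla\psi$. Bounded solutions of $|\psi_t-\Delta\psi|\le C|\nabla\psi|^2$ satisfy an interior gradient bound \cite[Ch.~V, Theorem 3.1]{LSU}. Differentiate the equation repeatedly in $x$ and apply interior $W^{2,1}_s$ estimates with $s>n+2$. No time derivative of $b$ is needed. The equation then bounds $\partial_t\nabla^i\psi$.
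\end{proof}

The next lemma is a quantitative relative of the Giga--Kohn criterion for excluding blowup at a point \cite{GK89}.

\begin{lemma}\label{lem:bar}
For each $M\ge1$ there is $\theta>0$ with the following property. Let $0<\e\le1/(4M)$ and $0<T-t'\le\theta r^2$. Suppose that on $\overline B_r(x')$
\[
v(\cdot,t)\ge(1-M\e)(T-t)\ \text{ for }t'\le t<T,\qquad v(\cdot,t')\ge T-t'+\e r^2/4.
\]
Then $v(x',t)\ge\e r^2/16$ for $t'\le t<T$.
\end{lemma}
\begin{proof}
Take $x'=0$ and $r=1$, and write $\tau=T-t$. Put $N=2M+4n+16q+1$, $\theta=(8N)^{-2}$, and
\[
Y=\tfrac14-\tfrac12|x|^2+N\sqrt\tau,\qquad \underline v=(1-2M\e)\tau+\e Y_+^2.
\]
Then $Y<1/2$ everywhere and $Y<0$ on $|x|=1$, so $\underline v<v$ on the parabolic boundary. At a first point of contact, the lower bound on $v$ gives $Y\ge\sqrt{M\tau}$, and we must have $\cN(\underline v)\ge\cN(v)=0$. But $\e Y^2\le\underline v$, so at that point
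\[
\e^{-1}\cN(\underline v)\le2M-\frac{NY}{\sqrt\tau}-2Y\Delta Y+4q|\nabla Y|^2\le2M-N+4n+16q<0.
\]
Hence $v>\underline v$ throughout, and $\underline v(0,t)\ge\e/16$.
\end{proof}

\subsection{Normalization conditions}\label{sec:norm}
Fix $\Lambda\ge4$. To a small $\e>0$ we attach a radius and a gap,
\[
R=\e^{-1/20},\qquad h=\frac{\e R^2}{100\Lambda}.
\]
Note that $\e\ll h\ll1$.

\begin{definition}
A solution is \emph{$(\e,\eta)$-trapped} at a positive time, with a finite nonempty set $Z$ of \emph{wells}, if the following hold at that time after the scaling that makes $\inf v=1$.
\begin{enumerate}
\item[(T1)] $\inf a>-\kappa$, and $\inf\{v(x):\dist(x,Z)\ge R\}>1+h$.
\item[(T2)] The balls $\overline B_R(\xi)$, $\xi\in Z$, are disjoint. On each of them $v$ is finite and $|\nabla^3v|<\eta$.
\item[(T3)] At each $\xi\in Z$ we have $\nabla v=0$, $v<1+2h$, and $\e/\Lambda<\nabla^2v<\Lambda\e$.
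\end{enumerate}
\end{definition}

\section{Stability of perturbation and blowup}
This section proves that a trapped solution blows up only at standard points.

\begin{proposition}\label{prop}
There is $\e_*(n,p,\Lambda)>0$ with the following property. Let $\e_0\le\e_*$. Suppose that $a$ is $(\e_0,\e_0^{6/5})$-trapped at time $t_0$, and that $2\e_0/\Lambda<\nabla^2v<\Lambda\e_0/2$ at the wells. Put $m_0=\inf v(\cdot,t_0)$. Then:
\begin{enumerate}
\item[(i)] $T=t_0+m_0(1+O(\e_0))$.
\item[(ii)] The blowup set $X$ is nonempty and consists of standard points. Each lies within distance $\sqrt{m_0}$ of a well, with at most one for each well. The solution is bounded outside every neighborhood of $X$.
\item[(iii)] If $X=\{x_0\}$, then $a_0$ is in the interior of $\cS$, and the blowup point tends to $x_0$ as the data tend to $a_0$ in $L^\infty$.
\end{enumerate}
\end{proposition}

\subsection{Stability analysis on one scale}\label{sec:step}
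Put $\omega=2q\log4$.

\begin{lemma}\label{lem:step}
Let $\e$ be small and $\e^{9/4}\le\eta\le\e^{6/5}$. Suppose that $a$ is $(\e,\eta)$-trapped at a time which we shift to $0$, with $\inf v(\cdot,0)=1$ and a well at the origin. Put $\ell=v(0,0)$ and $H=\nabla^2v(0,0)$. Then
\begin{equation}\label{step0}
v=\ell-t+\tfrac12x^THx+t\tr H+O(\e^{21/20})\quad\text{in }B_{3R/4}\times[0,\tfrac34].
\end{equation}
On $B_{3R/4}$ the function $v(\cdot,\frac34)$ is strictly convex and satisfies $|\nabla^3v|\le\frac54\eta$. It has a critical point $\xi'$ with
\begin{equation}\label{step1}
|\xi'|\lesssim\e^{1/5},\qquad \big(\nabla^2v(\xi',\tfrac34)\big)^{-1}=H^{-1}+\omega I+O(\eta/\e^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}(i) and (T1), the solution exists up to time $3/4$, with $|a|\le4^\beta\kappa$.

\emph{An approximate solution.} On $B_R$ write $v(x,0)=\ell+\frac12x^THx+E(x)$. Then $|\nabla^iE|\lesssim\eta|x|^{3-i}$ for $i\le3$. Let $\chi$ be a cutoff supported in $B_R$, equal to $1$ on $B_{7R/8}$, with $|\nabla^i\chi|\lesssim R^{-i}$. Put $E^t=e^{t\Delta}(\chi E)$. For $0\le t\le3/4$ and $i\le3$, the formula for the heat kernel gives
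\begin{equation}\label{Et}
\|\nabla^iE^t\|_\infty\lesssim\eta R^{3-i},\qquad |\nabla^iE^t(0)|\lesssim\eta,\qquad
\sup_{B_{3R/4}}|\nabla^3E^t|\le\eta+Ce^{-R}\eta.
\end{equation}
Define
\[
H(t)=H-2q\log\Big(\frac{\ell}{\ell-t}\Big)H^2,\qquad
\tilde v=\ell-t+\tfrac12x^TH(t)x+\int_0^t\tr H(s)\,ds+E^t.
\]
Since $\tilde v_t-\Delta\tilde v+1=-q|Hx|^2/(\ell-t)$,
\[
q^{-1}\cN(\tilde v)=\frac{(\nabla\tilde v-Hx)\cdot(\nabla\tilde v+Hx)}{\tilde v}+|Hx|^2\Big(\frac1{\tilde v}-\frac1{\ell-t}\Big).
\]
In $C^2(B_R)$, the functions $\nabla\tilde v-Hx$, $\nabla\tilde v+Hx$ and $\tilde v-(\ell-t)$ are respectively $O(\e^2R+\eta R^2)$, $O(\e R)$ and $O(\e R^2)$. Therefore
\[
\|\cN(\tilde v)(\cdot,t)\|_{C^2(B_R)}\lesssim\e\eta R^3+\e^3R^4\lesssim\sigma:=\e^{1/2}\eta.
\]

\emph{The error.} Put $\tilde a=\kappa\tilde v^{-\beta}$ and $d=a-\tilde a$. By \eqref{veq},
\begin{equation}\label{deq}
d_t-\Delta d=cd+\tilde a^p\cN(\tilde v),\qquad c=\frac{|a|^p-\tilde a^p}{a-\tilde a}.
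\end{equation}
On $B_{7R/8}\times[0,3/4]$, the functions $c$ and $d$ are bounded and $d(\cdot,0)=0$. Since $\Delta e^{\langle x\rangle}\le(n+1)e^{\langle x\rangle}$, comparison gives
\[
|d|\le Ce^{Ct}\big(\sigma+e^{\langle x\rangle-7R/8}\big).
\]
Thus $|d|\lesssim\sigma$ on $B_{13R/16}\times[0,3/4]$, and $a$ is bounded below there by a positive constant.

By interior regularity, $a$ and $c$ are bounded in $C^3_x$ on a slightly smaller ball for $t\ge1/2$. Apply interior $W^{2,1}_s$ estimates on cylinders of unit size, with $s>n+2$, to \eqref{deq} and to its first two $x$-derivatives. This gives $\|d(\cdot,\frac34)\|_{C^3(B_{3R/4})}\lesssim\sigma$. Returning to $v$,
\begin{equation}\label{err}
\|v-\tilde v\|_{L^\infty(B_{3R/4}\times[0,3/4])}+\|(v-\tilde v)(\cdot,\tfrac34)\|_{C^3(B_{3R/4})}\lesssim\e^{1/2}\eta.
\end{equation}

\emph{Conclusion.} Since $\eta R^3+\e^2R^2\lesssim\e^{21/20}$, estimates \eqref{Et} and \eqref{err} give \eqref{step0} and the bound on $\nabla^3v$. They also give, using $\ell=1+O(h)$,
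\[
\nabla v(0,\tfrac34)=O(\eta),\qquad\nabla^2v(0,\tfrac34)=H-\omega H^2+O(\eta).
\]
As $\eta R\ll\e$, we have $\nabla^2v(\cdot,\frac34)\ge\e/(2\Lambda)$ on $B_{3R/4}$. Hence there is a critical point with $|\xi'|\lesssim\eta/\e\le\e^{1/5}$. The Hessian there is $H-\omega H^2+O(\eta)$, and inverting it gives \eqref{step1}.
\end{proof}

\subsection{Finite time blowup}\label{sec:iter}
Under the hypotheses of Proposition \ref{prop}, define
\[
\e_k=(\e_0^{-1}+\omega k)^{-1},\qquad \eta_k=\max\big\{(3/4)^k\e_0^{6/5},\ \e_k^{9/4}\big\},
\]
and let $R_k,h_k$ correspond to $\e_k$. For $\e_0$ small,
\begin{equation}\label{sums}
\e_k^{9/4}\le\eta_k\le\e_k^{6/5},\qquad \eta_{k+1}\ge\tfrac34\eta_k,\qquad\sum_{i<k}\eta_i\e_i^{-2}\lesssim\e_k^{-4/5}.
\end{equation}
Put $m_k=\inf v(\cdot,t_k)$ and $t_{k+1}=t_k+\frac34m_k$. We show by induction that $a$ is $(\e_k,\eta_k)$-trapped at $t_k$, with wells descended from those at $t_0$.

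Suppose that this holds at step $k$. Normalize $t_k=0$ and $m_k=1$, and drop the index $k$. The function $v(\cdot,0)$ is convex on each $B_R(\xi)$, so by (T1) its infimum is attained at a well. Let
\[
\Omega=\{x:\dist(x,Z)>R/3\}.
\]
By (T1) and Taylor's formula, $v(\cdot,0)\ge1+h$ on $\Omega$. By \eqref{step0}, $v\ge1+h-t$ on $\partial\Omega$. Lemma \ref{lem:comp}(i) gives
\begin{equation}\label{outer}
v\ge1+h-t\quad\text{in }\Omega\times[0,\tfrac34].
\end{equation}
Each well $\xi$ has a successor $\xi'$ given by Lemma \ref{lem:step}, and $v(\xi',\frac34)=v(\xi,0)-\frac34+O(\e)$. Since $h\gg\e$, the new infimum $m'$ is attained at a successor, and $m'=\frac14+O(\e)$. Keep as new wells the successors with
\[
v(\xi',\tfrac34)<m'(1+2h_{k+1}),
\]
and discard the others.

We check the three conditions at the new time. The new balls have radius $R_{k+1}\sqrt{m'}=(\frac12+O(\e))R$. So the ball around $\xi'$ contains $\overline B_{R/3}(\xi)$ and lies in $B_{3R/4}(\xi)$. Rescaling multiplies $\nabla^3v$ by $\sqrt{m'}$, and $\frac54\sqrt{m'}<\frac34$. This proves (T2).

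A point outside the new balls is either in $\Omega$ or in $\overline B_{R/3}(\xi)$ for a discarded $\xi$. In the first case $v\ge\frac14+h>m'(1+h_{k+1})$. In the second, $v\ge m'(1+2h_{k+1})$ by convexity. The lower bound on $a$ only improves under rescaling. This proves (T1).

Finally, \eqref{step1} and \eqref{sums} show that the Hessians along a line of successors satisfy
\begin{equation}\label{hess}
H_j^{-1}=H_0^{-1}+\omega jI+O(\e_j^{-4/5}),\qquad j\le k+1.
\end{equation}
The eigenvalues of $H_0^{-1}+\omega jI$ lie between $2/(\Lambda\e_j)$ and $\Lambda/(2\e_j)$. This proves (T3) and closes the induction.

In the original variables $m_{k+1}=(\frac14+O(\e_k))m_k$. Hence $m_k\to0$, the solution blows up at $T=\lim t_k$, and
\begin{equation}\label{time}
T-t_k=m_k(1+O(\e_k)).
\end{equation}
This is Proposition \ref{prop}(i).

The number of wells is positive and nonincreasing, so it is eventually constant. By \eqref{step1}, each surviving line of wells $\xi_k$ converges to a point $x_0$, with
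\[
|\xi_k-x_0|\lesssim\e_k^{1/5}\sqrt{m_k}.
\]
Let $X$ be the set of these limits. They are blowup points, and different lines have different limits by (T2). Along each of them, \eqref{hess} gives $H_k/\e_k\to I$.

\subsection{The blowup profile}
From now on $k$ is large and $t\in[t_k,t_{k+1}]$, so that $m_k/5\le T-t\le2m_k$. Since $|\log m_k|\sim k\log4$, we obtain the logarithmic law
\[
\e_k\sim\delta(T-t),\qquad\text{where }\ \delta(\tau):=\frac1{2q|\log\tau|}.
\]
Lemma \ref{lem:comp}(i), \eqref{outer} and \eqref{time} give, for some fixed $M\ge1$,
\begin{align}
v&\ge(1-M\e_k)(T-t)&&\text{on }\R^n,\label{typeI}\\
v&\ge T-t+\tfrac12h_km_k&&\text{if }\dist(x,X)\ge\tfrac12R_k\sqrt{m_k}.\label{far}
\end{align}
Along a surviving line, the values $\ell_k=v(\xi_k,t_k)$ tend to $0$. By \eqref{step0} they satisfy
\[
\ell_k-\ell_{k+1}=(t_{k+1}-t_k)(1-n\e_k+o(\e_k)).
\]
Summing gives $\ell_k=(T-t_k)(1-n\e_k+o(\e_k))$. We insert this in \eqref{step0}. For $x_0\in X$, uniformly in $|x-x_0|\le\frac12R_k\sqrt{m_k}$, we get
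\begin{equation}\label{near}
v=T-t+\e_k\Big(\tfrac12|x-x_0|^2-n(T-t)+o\big(m_k+|x-x_0|^2\big)\Big).
\end{equation}

\paragraph{No other blowup points.}
Take $\theta\le1/(8n)$ as in Lemma \ref{lem:bar}. Let $r$ be small, and choose $k$ with $t':=T-\theta r^2\in[t_k,t_{k+1}]$. Since $R_k\to\infty$, estimates \eqref{far} and \eqref{near} give $v(x,t')\ge T-t'+\e_kr^2/4$ whenever $\dist(x,X)\ge r$. By \eqref{typeI} and Lemma \ref{lem:bar},
\begin{equation}\label{lower}
v(x,t)\ge\frac{\delta(r^2)r^2}{20}\qquad\text{if }\dist(x,X)\ge2r,\quad T-\theta r^2\le t<T.
\end{equation}
Thus $a$ is bounded outside every neighborhood of $X$.

\paragraph{The points of $X$ are standard.}
Fix $x_0\in X$. For $s<0$, and with $\delta=\delta(r^2)$, define $\psi_r$ by
\[
v_r(y,s):=r^{-2}v(x_0+ry,T+r^2s)=-s+\delta\psi_r(y,s).
\]
By \eqref{near}, as $r\to0$,
\begin{equation}\label{psilim}
\psi_r\to\tfrac12|y|^2+ns
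\end{equation}
locally uniformly in $\R^n\times(-\infty,0)$.

We claim that $\psi_r$ is bounded on $B_K\times[-2,0)$ for each $K$, uniformly in small $r$. The lower bound is \eqref{typeI}. For the upper bound, let $a_r$ be the rescaled solution. By \eqref{near},
\[
a_r(y,-2)\ge2^{-\beta}\kappa\big(1-C\delta\langle y\rangle^2\big)\quad\text{for }|y|\le c\,\delta^{-1/20},
\]
and $a_r\ge-C$ elsewhere. The heat flow of $a_r(\cdot,-2)$ is therefore at least $2^{-\beta}\kappa(1-C_K\delta)$ on $B_K$ for a time $2$. Lemma \ref{lem:comp}(ii) now gives $\psi_r\le C_K'$.

By \eqref{typeI} and \eqref{lower}, we have $v_r\ge c_K\delta$ on
\[
B_K\times[-2,-\delta]\qquad\text{and}\qquad\{1/K\le|y|\le K\}\times[-2,0).
\]
As $K$ is arbitrary, Lemma \ref{lem:reg} bounds $\partial_s\psi_r$ and all $y$-derivatives of $\psi_r$ on these sets for $s\ge-1$. So \eqref{psilim} holds uniformly there, together with all $y$-derivatives.

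Given $(x,t)$ near $(x_0,T)$, choose $r^2=T-t+|x-x_0|^2$. The corresponding point $(y,s)$ satisfies $|y|^2+|s|=1$, and so
\[
v_r=|s|+\delta\big(\tfrac12|y|^2+ns+o(1)\big)=(1+o(1))\big(|s|+\tfrac12\delta|y|^2\big).
\]
This is \eqref{full}. Next choose $r^2=(T-t)|\log(T-t)|$. Then $s=-(2q+o(1))\delta$, and
\[
\frac{v(x_0+rz,t)}{T-t}=1+\frac{\delta}{|s|}\psi_r(z,s)\to1+\frac{|z|^2}{4q}\quad\text{in }C^\infty_{\rm loc}.
\]
This is \eqref{prof}, and Proposition \ref{prop}(ii) is proved.

\paragraph{Openness.}
Suppose that $X=\{x_0\}$. For large $k$ there is one well at time $t_k$, and $H_k/\e_k$ is close to $I$. So the hypotheses of Proposition \ref{prop} hold at $t_k$, with $\e_k$ in place of $\e_0$. They consist of strict inequalities and the existence of a nondegenerate critical point. A small $L^\infty$ change of $a_0$ changes $a(\cdot,t_k)$ slightly in $L^\infty$, and slightly in $C^3$ near the ball in (T2), so it preserves the hypotheses. By (ii), the perturbed data lie in $\cS$, with blowup point within $C\sqrt{m_k}$ of $x_0$. Since $k$ can be arbitrarily large, (iii) follows. \qed

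\begin{remark}\label{rem:weight}
The derivative bounds at $|y|=1$ and \eqref{full} give $|\nabla^ia|\le C_i\,a\,|x-x_0|^{-i}$ for $\sqrt{T-t}\le|x-x_0|\le r_0$, with $r_0$ small and fixed. Hence, on the region $|x-x_0|\le r_0$, the $i$-th $z$-derivative of the rescaled function in \eqref{prof} is $O(\langle z\rangle^{-i-2\beta})$. It therefore converges uniformly there with the weight $\langle z\rangle^{i+\gamma}$, for every $\gamma<2\beta$.
\end{remark}

\section{Optimal size of the perturbation}
\subsection{Reduction to the heat equation}

\begin{theorem}\label{thm3}
Let $a_j$ solve \eqref{nlh} with data $\kappa-\kappa^p\delta_j\psi_j$, where $\delta_j>0$ and $\delta_j\to0$. Assume that:
\begin{enumerate}
\item[(H1)] $-M\le\psi_j\le M/\delta_j$ for some $M$, and $\psi_j\rightharpoonup\psi$ weakly in $L^2_\rho$;
\item[(H2)] for each $N$ there is $L$ such that $\psi_j\ge N$ on $\{|y|\ge L\}$ for all large $j$;
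\item[(H3)] $\Phi=e^\Delta\psi$ has positive definite Hessian at each of its global minimizers.
\end{enumerate}
Then $\Phi$ has finitely many global minimizers $y_1,\dots,y_J$, and the blowup times satisfy $T_j=1+\delta_j\min\Phi+o(\delta_j)$. For large $j$, the blowup set of $a_j$ is nonempty and consists of standard points. Each is within $o(1)$ of some $y_i$, with at most one for each $i$. If there is only one blowup point, the conclusion of Proposition \ref{prop}(iii) holds for $a_j$.
\end{theorem}

\begin{proof}
Write $\delta=\delta_j$, $t_*=1-\delta^{1/2}$ and $v_j=1-t+\delta\Psi_j$. Since $V$ is convex and $V'(\kappa)=-\kappa^{-p}$, we have $v_j(\cdot,0)\ge1+\delta\psi_j$. In particular $T_j\ge1-M\delta>t_*$.

\emph{Lower bound.} Fix $N\ge M$ and put $\psi_j^N=\min(\psi_j,N)$. Let $v^N=1-t+\delta\Psi^N$ be the solution with data $1+\delta\psi_j^N$. By comparison, $\Psi_j\ge\Psi^N$ and $|\Psi^N|\le N$ on $[0,t_*]$. For large $j$ we thus have $v^N\ge\delta^{1/2}/2$, and hence
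\[
\Psi^N_t\ge\Delta\Psi^N-\alpha|\nabla\Psi^N|^2,\qquad\alpha=2q\delta^{1/2}.
\]
So $e^{-\alpha\Psi^N}$ is a bounded subsolution of the heat equation. Using $e^{-x}\le1-x+x^2$ for $|x|\le1$, we obtain
\begin{equation}\label{CH}
\Psi_j\ge-\alpha^{-1}\log e^{t\Delta}\big(e^{-\alpha\psi_j^N}\big)\ge e^{t\Delta}\psi_j^N-\alpha N^2\quad\text{on }\R^n\times[0,t_*].
\end{equation}

\emph{Convergence.} For $(y,t)\in\overline B_K\times[\frac12,1]$, the heat kernel centered at $y$ and divided by $\rho$ ranges over a compact subset of $L^4_\rho$. Hence $e^{t\Delta}\psi_j\to e^{t\Delta}\psi$ uniformly on this set. By the inequalities of H\"older and Chebyshev, we also have there
\[
0\le e^{t\Delta}(\psi_j-\psi_j^N)\le C_K\|\psi_j\|_{L^2_\rho}\Big(\int_{\psi_j>N}\rho\Big)^{1/4}\le C_K'N^{-1/2}.
\]
On the other hand, Lemma \ref{lem:comp}(ii) gives $\Psi_j\le e^{t\Delta}\psi_j+O(\delta)$ on $B_K\times[\frac12,t_*]$. Letting $j\to\infty$ and then $N\to\infty$, we find that $\Psi_j-e^{t\Delta}\psi\to0$ uniformly on $B_K\times[\frac12,t_*]$. Lemma \ref{lem:reg} then shows that
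\[
\Psi_j(\cdot,t_*)\to\Phi\quad\text{in }C^\infty_{\rm loc}(\R^n).
\]
Moreover, by \eqref{CH} and (H2), for each $N$ we have $\Psi_j(\cdot,t_*)\ge N-1$ outside a fixed ball, for large $j$. So $\Phi$ tends to infinity at infinity, and by (H3) it has finitely many global minimizers.

\emph{Trapping at time $t_*$.} Choose $\Lambda\ge4$, $c>0$ and small disjoint balls $D_i$ centered at $y_i$ such that, for large $j$,
\[
2/\Lambda<\nabla^2\Psi_j<\Lambda/2\ \text{ on }D_i,\qquad\Psi_j\ge\min\Phi+c\ \text{ outside }\textstyle\bigcup_iD_i.
\]
Each $D_i$ contains one critical point $\xi_i$ of $\Psi_j$, and $\xi_i\to y_i$. Also
\[
m:=\inf v_j(\cdot,t_*)=\delta^{1/2}+\delta\min\Phi+o(\delta).
\]
Take $\e_0=\delta$, and take as wells those $\xi_i$ with $v_j(\xi_i)<m(1+2h)$. The balls of radius $R\sqrt m\sim\delta^{1/5}$ around them lie in the $D_i$. The rescaled third derivatives are $O(\delta\sqrt m)=O(\delta^{5/4})$, which is less than $\e_0^{6/5}$. So (T2) and (T3) hold.

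For (T1), note that $hm=o(\delta)$. This handles the points outside the $D_i$. If $\xi_i$ was discarded, then $v_j\ge m(1+2h)$ on $D_i$. If $\xi_i$ is a well, then $v_j\ge m+\delta R^2m/\Lambda=m(1+100h)$ on $D_i\setminus B_{R\sqrt m}(\xi_i)$. Finally $m^\beta a_j\ge-Cm^\beta$, by (H1). Proposition \ref{prop} now gives all the assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:pf1}
Rescale by $x=\sqrt\lambda\,y$ and put $G(y)=\lambda^{-1}g(\sqrt\lambda\,y)$. The data become $\kappa-\kappa^p\delta\psi_\lambda$, where $\delta=\kappa^{-p}\lambda$ and
\[
\psi_\lambda(y)=\frac{\kappa-U(\sqrt\lambda\,y)}{\lambda}-G(y).
\]
By \eqref{shape}, the first term is comparable to $\min(|y|^2,\lambda^{-1})$ and tends pointwise to $\frac12y^TAy$. Suppose that $\lambda_j\to0$ and $G_j\to G$ weakly-$*$ in $L^\infty$. Then (H1) and (H2) hold, with
\begin{equation}\label{Phi}
\Phi(y)=\tfrac12y^TAy+\tr A-e^\Delta G(y).
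\end{equation}

\paragraph{Part (i).}
Let $K(s)=(4\pi)^{-1/2}e^{-s^2/4}$. For every unit vector $\zeta$,
\[
\|\partial_\zeta^2\rho\|_{L^1(\R^n)}=\int_\R|K''|=4|K'(\sqrt2)|=\sqrt{\frac2{\pi e}}.
\]
If (i) failed, there would be $\lambda_j\to0$ and $\|G_j\|_\infty\le C_0$ with data outside $\cS$. Pass to a weak-$*$ limit $G$. Then
\[
\nabla^2\Phi\ge\mu-C_0\sqrt{2/(\pi e)}>0.
\]
So $\Phi$ has a unique minimizer, which is nondegenerate. By Theorem \ref{thm3} the data lie in $\cS$ for large $j$, a contradiction.

This argument only needs $G_j$ to be bounded, with weak-$*$ limits of norm less than $C_*$. The perturbations of \cite{HNW} satisfy $|g|\le C\lambda\min(|x|^2,1)$, by Sobolev embedding and their vanishing at the origin. For them the limit is $G=0$.

\paragraph{Part (ii).}
Choose coordinates in which $A$ is diagonal and $A_{11}=\mu$. If $U$ is even, a permutation of the coordinates achieves this. Fix $c\in(C_*,C_0)$, and consider first
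\[
G_0(y)=c\,\sign(y_1^2-2).
\]
Then $e^\Delta G_0=cF(y_1)$, where $F'(s)=2K(s-\sqrt2)-2K(s+\sqrt2)$. That is,
\[
\frac{F'(s)}s=\sqrt{\frac2{\pi e}}\;e^{-s^2/4}\,\frac{\sinh(s/\sqrt2)}{s/\sqrt2}.
\]
Since $\coth x-1/x\le x/3$, the logarithmic derivative of this function is at most $-s/3$ for $s>0$. So it decreases from $\sqrt{2/(\pi e)}$ to $0$, with negative derivative. Because $c>C_*$, the function $\mu s-cF'(s)$ has exactly one positive zero $s_*$. This zero is simple, and the sign changes there from negative to positive. Hence \eqref{Phi}, with $G=G_0$, has exactly two global minimizers $(\pm s_*,0,\dots,0)$, both nondegenerate.

Approximate $G_0$ almost everywhere by even functions $G\in C_c^\infty$ with $|G|\le c$. Then $e^\Delta G$ stays bounded and converges in $C^2_{\rm loc}$. Fix a close approximation $G$. By symmetry, $\Phi$ still has exactly two global minimizers $y^\pm$, which are nondegenerate and are exchanged by $y_1\mapsto-y_1$.

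If $U$ is even, take $g(x)=\lambda G(x/\sqrt\lambda)$. The blowup set is invariant under this reflection. By Theorem \ref{thm3}, it consists of exactly two points when $\lambda$ is small.

For general $U$, choose $\Gamma\in C_c^\infty$, odd in $y_1$, with $e^\Delta\Gamma(y^+)>0$. Let $D^\pm$ be small disjoint open balls around $y^\pm$, and consider $G+\theta\Gamma$ for $|\theta|\le\theta_0$. If $\theta_0$ is small, these functions are bounded by $C_0$. The global minimizers of the corresponding $\Phi$ are nondegenerate and lie in $D^+\cup D^-$, with at most one in each ball. For $\theta=\pm\theta_0$, the only global minimizer lies in $D^\pm$.

Apply Theorem \ref{thm3} along arbitrary sequences $\lambda_j\to0$, $\theta_j\to\theta$. It follows that, for all small $\lambda$ and all $|\theta|\le\theta_0$, the rescaled blowup set is a nonempty subset of $D^+\cup D^-$ with at most one point in each ball. Let $I^\pm$ be the set of $\theta$ for which it is a single point of $D^\pm$. These two sets are disjoint and contain $\pm\theta_0$ respectively. They are relatively open by the last assertion of Theorem \ref{thm3}. So they do not cover $[-\theta_0,\theta_0]$, and any remaining $\theta$ gives exactly two blowup points. \qed

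\section{Optimal range of the amplitude}
We now prove Theorem \ref{thm2}. Let $a_0=\lambda^{-\beta}U$ and suppose that $T<\infty$. By uniqueness and the maximum principle, for $t>0$ the function $a(\cdot,t)$ is positive, even, nonincreasing in each $|x_i|$, and tends to $0$ at infinity. In the variables
\[
w(y,s)=(T-t)^\beta a(\sqrt{T-t}\,y,t),\qquad s=-\log(T-t),
\]
the equation is
\[
w_s=\cL w-\beta w+w^p,\qquad \cL=\Delta-\tfrac12y\cdot\nabla.
\]
Lemma \ref{lem:comp}(i) gives $w(0,s)=\sup w(\cdot,s)\ge\kappa$. We use three published results.
\begin{enumerate}
\item[(R1)] If $(n-2)p<n+2$, then $w$ is bounded \cite{GMS}, and the only bounded nonnegative stationary solutions are $0$ and $\kappa$ \cite{GK85}.
\item[(R2)] For any $p>1$, if $w$ is bounded, then every sequence $s_j\to\infty$ has a subsequence along which $w(\cdot,s_j+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to a stationary solution $W$, with $W$ and $\nabla W$ bounded \cite{GK85}.
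\item[(R3)] For any $p>1$, if $w\ge0$ is bounded and $w\to\kappa$ locally uniformly, then there is an orthogonal projection $\Pi$ of $\R^n$, possibly zero, such that
\[
s\,(w-\kappa)\to-\frac{\kappa}{4p}\big(y^T\Pi y-2\tr\Pi\big)
\]
in $L^2_\rho$ and locally uniformly \cite{Vel}; see also \cite{FL}. The case $\Pi=0$ covers the exponentially decaying alternative in that classification.
\end{enumerate}
We also use Picone's inequality. If $\phi$ is smooth and positive on an open set $D$ and $\varphi\in C_c^\infty(D)$, then
\begin{equation}\label{picone}
\int\varphi^2\frac{\cL\phi}\phi\rho=\int\big(|\varphi\nabla\log\phi-\nabla\varphi|^2-|\nabla\varphi|^2\big)\rho\ge-\int|\nabla\varphi|^2\rho.
\end{equation}

\subsection{Type-I rate}
We claim that $w$ is bounded and $w\to\kappa$ locally uniformly. In case (a) this follows from (R1), (R2) and $w(0,s)\ge\kappa$.

In case (b), the function $J=2ta_t+x\cdot\nabla a+2\beta a$ solves the linearized equation $J_t=\Delta J+pa^{p-1}J$. It is continuous up to $t=0$, grows at most linearly in $x$, and satisfies $J(\cdot,0)\ge c\lambda a_0^p$. Also
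\[
(\partial_t-\Delta-pa^{p-1})a^p=-p(p-1)a^{p-2}|\nabla a|^2\le0.
\]
The maximum principle gives $J\ge c\lambda a^p$ for $t<T$. At $x=0$ this implies $a_t\ge c'a^p$ near $T$, so $w$ is bounded.

Let $W$ be a limit as in (R2). Since $W(0)\ge\kappa$, the strong maximum principle gives $W>0$. Multiply $J\ge c\lambda a^p$ by $(T-t)^q$ and pass to the limit to obtain
\[
P:=\tfrac12y\cdot\nabla W+\beta W\ge\frac{c\lambda}{2T}W^p>0.
\]
Differentiating the stationary equation gives $\cL P=(q-pW^{p-1})P$. Use \eqref{picone} with $\phi=P$ and with cutoffs of $W$ as $\varphi$. The result is
\[
\int\big(|\nabla W|^2+qW^2-pW^{p+1}\big)\rho\ge0.
\]
Testing the stationary equation with $W$ gives $\int W^{p+1}\rho=\int(|\nabla W|^2+\beta W^2)\rho$. Since $q=p\beta$, we conclude that $(1-p)\int|\nabla W|^2\rho\ge0$. So $W$ is constant, and $W=\kappa$. This proves the claim.

\subsection{Nondegeneracy in every direction}
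We show that $\Pi=I$ in (R3). Fix $i$, and let $D=\{y_i>0\}$. The function $\phi=-\partial_iw$ is nonnegative in $D$ and solves
\[
\phi_s=\cL\phi+\big(\tfrac12+Q\big)\phi,\qquad Q=pw^{p-1}-q.
\]
On the half-space, $-\partial_ia$ is a nonzero, nonnegative supersolution of the heat equation. Comparing it with the Dirichlet heat kernel, we find for each fixed large $s$ that
\[
c\min(y_i,1)e^{-C|y|^2}\le\phi(y,s)\le C.
\]
Let $d\nu=y_i^2\rho\,dy$ on $D$. This is a probability measure, and $\log\phi(\cdot,s)$ is $\nu$-integrable.

For $\varphi\in C_c^\infty(D)$, inequality \eqref{picone} gives
\[
\frac d{ds}\int\varphi^2\log\phi\;\rho\ge\int\Big(\big(\tfrac12+Q\big)\varphi^2-|\nabla\varphi|^2\Big)\rho.
\]
Integrate from a fixed large $s_1$ to $s$. Then let $\varphi\to y_i$ in $H^1(D,\rho\,dy)$, with $0\le\varphi\le y_i$. The terms without $Q$ cancel, because $\frac12\int_Dy_i^2\rho=\frac12=\int_D\rho$. Jensen's inequality yields
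\begin{equation}\label{logest}
\log\int\phi(\cdot,s)\,d\nu\ge-C+\int_{s_1}^s\!\int Q\,d\nu\,ds'.
\end{equation}

We evaluate both sides by (R3). On the left,
\[
\int\phi\,d\nu=\int_D(w-\kappa)\,\partial_i(y_i^2\rho)\,dy=O(1/s).
\]
On the right, $Q=\frac p\kappa(w-\kappa)+O(|w-\kappa|^{3/2})$, since $w$ is bounded. By H\"older's inequality, the remainder contributes $O(s^{-3/2})$ to $\int Q\,d\nu$. We have $\int y_i^2\,d\nu=6$ and $\int y_j^2\,d\nu=2$ for $j\ne i$, and the mixed moments vanish. Hence
\[
s\int Q\,d\nu\to-\frac14\int\big(y^T\Pi y-2\tr\Pi\big)\,d\nu=-\Pi_{ii}.
\]
So \eqref{logest} reads $-\log s\ge-C-(\Pi_{ii}+o(1))\log s$, which forces $\Pi_{ii}\ge1$. This holds for every $i$, and therefore $\Pi=I$.

\subsection{Conclusion of the proof}
Take $s_j\to\infty$, and apply Theorem \ref{thm3} to the data $w(\cdot,s_j)$, with $\delta_j=1/s_j$. Then
\[
\psi_j=\kappa^{-p}s_j\big(\kappa-w(\cdot,s_j)\big)\to\frac{|y|^2-2n}{4q}
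\]
in $L^2_\rho$ and locally uniformly. The functions $\psi_j$ are nondecreasing in each $|y_i|$, and $w\ge0$. This gives (H1) and (H2). The function $\Phi=|y|^2/(4q)$ has a unique minimizer, which is nondegenerate. Hence $w(\cdot,s_j)$ is in the interior of $\cS$ for large $j$. By scaling and continuous dependence, so is $a_0$.

It follows that the set of $\lambda$ for which $T<\infty$ is open. It contains all small $\lambda$ by Lemma \ref{lem:comp}(ii), and it is an interval by comparison. So it equals $(0,\lambda_*)$ for some $\lambda_*\in(0,\infty]$. Finally, direct computation gives $x\cdot\nabla\bar u+2\beta\bar u=2\bar u^p$. \qed

\end{document}
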